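\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
    {\renewcommand\theinnercustomthm{#1}\innercustomthm}
    {\endinnercustomthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\KM}{\mathcal K_{\mathcal M}}
\newcommand{\GL}{\mathcal G}
\newcommand{\CC}{\mathbb C}
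\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A complete characterization of strong reducibility]{A complete characterization of strongly reducible operators in factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong reducibility, similarity orbit, irreducible operator, generator, factor}
\subjclass[2020]{Primary 46L10; Secondary 47C15}

\begin{abstract}
Let $\M$ be a factor on a separable Hilbert space with $\dim\M>4$. We determine exactly which operators in $\M$ are similar to irreducible ones. An operator $T$ fails to be so if and only if it is quadratic or, for some scalar $\lambda$, the range projections of $T-\lambda I$ and its adjoint have a relatively compact product and their meet is strictly weaker than the meet of the two null projections. This removes the dense generalized kernel hypothesis from the characterization of Ma, Shi, Yang, and Yang, and answers their questions for $\BH$ and for factors of types $\mathrm{II}_1$ and $\mathrm{III}$. When the corners of $\M$ are singly generated, the same criterion decides whether $T$ is similar to a generator of $\M$.
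\end{abstract}

\maketitle

\section{Introduction}

\subsection{Irreducible operators in similarity orbits}

Let $\M$ be a separable factor, that is, a factor acting on a separable complex Hilbert space $\Hs$. An operator $T\in\M$ is \emph{irreducible} if $W^*(T)'\cap\M=\CC I$, and \emph{reducible} otherwise. Halmos \cite{Halmos} showed that the irreducible operators form a dense $G_\delta$ subset of $\BH$, and Fang, Shi, and Wen \cite{FSW} proved the same in every separable factor. A single similarity orbit can nevertheless miss this set. Following Gilfeather \cite{Gilfeather}, we call $T$ \emph{strongly reducible} when no operator $XTX^{-1}$, with $X$ invertible in $\M$, is irreducible.

Strong reducibility has so far been decided one class of operators at a time. Normal operators in $\BH$ were studied by Gilfeather \cite{Gilfeather} and settled by Fong and Jiang \cite{FJ}; for the extension to factors, see the account in \cite[Section 1]{MSYY}. Call $T$ \emph{quadratic} if $I,T,T^2$ are linearly dependent. Hsin \cite{Hsin} proved that an $n\times n$ matrix $T$, $n\geqslant3$, is similar to an irreducible matrix exactly when it is not quadratic and $\operatorname{rank}(T-\lambda I)\geqslant n/2$ for all $\lambda$.

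The work closest to ours is that of Ma, Shi, Yang, and Yang \cite{MSYY}. Their main result \cite[Theorem 3.4]{MSYY} characterizes strong reducibility, in any separable factor, for the operators satisfying
\begin{equation}\label{equ old}
	T^2\ne0\qquad\text{and}\qquad\overline{\textstyle\bigcup_{n\geqslant1}\ker T^n}=\Hs.
\end{equation}
They also treat algebraic operators in finite and type $\mathrm{III}$ factors, and operators with an infinite-dimensional multi-cyclic direct summand. They leave open the following two questions \cite[Question 1.1 and Problem 1.2]{MSYY}.

\begin{question}\label{ques BH}
Which operators in $\BH$ are strongly reducible?
\end{question}

\begin{question}\label{ques factors}
In factors of types $\mathrm{II}_1$ and $\mathrm{III}$, do the criteria found for algebraic operators remain valid for all operators?
\end{question}

We answer both by a single theorem, which applies to every operator and to factors of every type.

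\subsection{Excess eigenvalues and main results}

Write $N(A)$ and $R(A)$ for the projections onto $\ker A$ and $\overline{\ran A}$, and $\KM$ for the norm closed ideal generated by the finite projections of $\M$. For $T\in\M$ and $\lambda\in\CC$, put
\begin{align*}
	N_\lambda(T)&=N(T-\lambda I), & Q_\lambda(T)&=N(T-\lambda I)\wedge N\bigl((T-\lambda I)^*\bigr),\\
	R_\lambda(T)&=R(T-\lambda I), & \tQ_\lambda(T)&=R(T-\lambda I)\wedge R\bigl((T-\lambda I)^*\bigr).
\end{align*}
Thus $Q_\lambda(T)$ carries the largest direct summand on which $T$ is the scalar $\lambda$. We call $\lambda$ an \emph{excess eigenvalue} of $T$ if
\begin{equation}\label{equ excess}
	R\bigl((T-\lambda I)^*\bigr)\,R(T-\lambda I)\in\KM\qquad\text{and}\qquad\tQ_\lambda(T)\prec Q_\lambda(T),
\end{equation}
where $\prec$ denotes strict Murray--von Neumann subequivalence.

\begin{customthm}{\ref{thm main}}
Let $\M$ be a separable factor with $\dim\M>4$ and let $T\in\M$. The following are equivalent:
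\begin{enumerate}
\item $T$ is strongly reducible;
\item $T$ is quadratic, or there is a scalar $\lambda$ such that $Q_\lambda(XTX^{-1})\ne0$ for every invertible $X\in\M$;
\item $T$ is quadratic or has an excess eigenvalue.
\end{enumerate}
\end{customthm}

For $\M=\BH$, condition \eqref{equ excess} says that the product of the two range projections is compact and that
\begin{equation*}
	\dim\bigl(\overline{\ran}(T-\lambda I)\cap\overline{\ran}(T-\lambda I)^*\bigr)<\dim\bigl(\ker(T-\lambda I)\cap\ker(T-\lambda I)^*\bigr).
\end{equation*}
This answers Question \ref{ques BH}. The answer to Question \ref{ques factors} is affirmative.

\begin{customthm}{\ref{thm types}}
Let $\M$ be a separable factor with $\dim\M>4$ and let $T\in\M$.
\begin{enumerate}
\item If $\M$ is finite with tracial state $\tau$, then $T$ is strongly reducible if and only if it is quadratic or $\tau(R(T-\lambda I))<\frac12$ for some $\lambda$.
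\item If $\M$ is of type $\mathrm{III}$, or if $(T-\lambda I)^2\notin\KM$ for all $\lambda$, then $T$ is strongly reducible if and only if it is quadratic.
\end{enumerate}
\end{customthm}

The proof also produces generators.

\begin{customthm}{\ref{thm generator}}
Let $\M$ be a separable factor with $\dim\M>4$ all of whose corners $P\M P$ are singly generated, and let $T\in\M$. Then $W^*(XTX^{-1})=\M$ for some invertible $X\in\M$ if and only if $T$ is not quadratic and has no excess eigenvalue.
\end{customthm}

The hypothesis on the corners holds in types $\mathrm I$ and $\mathrm{III}$ by Wogen's theorem \cite{Wogen}. According to the recent preprint \cite{OpenAI}, every separable type $\mathrm{II}_1$ factor is singly generated; granting this, the hypothesis always holds. None of our proofs uses \cite{OpenAI}.

\subsection{Method}

A general operator has no flag of kernels to work with. We first arrange, by a similarity, that $S=XTX^{-1}$ has a distinguished isolated spectral projection $E$ of $S^*S$, on which the relative commutant of $S$ acts by scalars. The range of $E$ generates an irreducible summand, and the task is to remove its complement. If $T$ is not quadratic modulo $\KM$, this is done explicitly. Otherwise we choose $X$ to be a point of continuity of the relative commutant. Small perturbations of $X$ then show that the complementary summand is algebraic, and next that it is a direct sum of scalars. Only an excess eigenvalue can prevent the removal of the scalar summands.

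Two devices are adapted from \cite{MSYY}: the use of large weights to isolate part of the spectrum of $S^*S$ \cite[Section 6]{MSYY}, in our Lemma \ref{lem marking}, and the perturbation of two corners of a triangular matrix \cite[Lemma 2.8]{MSYY}, in our Lemma \ref{lem corner}. The category argument combines the compactness argument of Halmos \cite{Halmos} with Fort's theorem \cite{Fort}.

Section \ref{sec prelim} collects the general tools. Section \ref{sec scalar} deals with scalar summands, and Section \ref{sec marked} constructs the projection $E$. The main theorem is proved in Section \ref{sec SR}. Sections \ref{sec applications} and \ref{sec generators} contain the applications.

\section{Preliminaries}\label{sec prelim}

\subsection{Factors}

Throughout, $\M$ is a separable factor and $\GL$ is its group of invertible elements. With the norm topology, $\GL$ is a Baire space. We write
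\begin{equation*}
	T_X=XTX^{-1}\quad(X\in\GL),\qquad\mathcal C(T)=W^*(T)'\cap\M.
\end{equation*}
An operator is \emph{finite} if its range projection is finite; $\KM$ is the closure of the ideal of finite operators. For projections $P,Q$, an operator in $P\M Q$ is \emph{corner-invertible} if it maps $\ran Q$ bijectively onto $\ran P$.

We use the following standard facts; see \cite[Chapter 6]{KR} for comparison theory. Any two projections in $\M$ are comparable, all infinite projections are equivalent, and $P-P\wedge Q\precsim I-Q$. A positive operator $A$ lies in $\KM$ exactly when $\chi_{(\delta,\infty)}(A)$ is finite for all $\delta>0$. The only closed ideals of $\M$ are $\{0\}\subseteq\KM\subseteq\M$. Invertible elements are dense in a finite factor. Hence, if $P$ is finite and $P\precsim Q$, the operators mapping $\ran Q$ onto $\ran P$ are dense in $P\M Q$. Finally, for a fixed projection $P$, the projection $R(YP)=YP(PY^*YP)^{-1}PY^*$ depends norm continuously on $Y\in\GL$.

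\begin{theorem}[\cite{FSW}]\label{thm FSW}
The irreducible operators are norm dense in every separable factor.
\end{theorem}

The next two lemmas are familiar, and we include their short proofs.

\begin{lemma}\label{lem countable}
An operator $K\in\KM$ has at most countably many eigenvalues.
\end{lemma}

\begin{proof}
We may assume that $\M$ has a faithful normal semifinite trace $\tau$, since $K=0$ otherwise. If the assertion fails, there are $\delta>0$ and distinct scalars $\nu_1,\nu_2,\ldots$ with $|\nu_j|>\delta$ and $\tau(N_{\nu_j}(K))>\delta$. Let $V_j$ be the null projection of $\prod_{i\leqslant j}(K-\nu_iI)$, whose range is the direct sum of the first $j$ eigenspaces, and let $d_j=V_j-V_{j-1}$. Then $d_j\sim N_{\nu_j}(K)$ and $d_jKd_j=\nu_jd_j$. A finite operator $K_0$ with $\|K-K_0\|<\delta/2$ is therefore bounded below by $\delta/2$ on each $\ran d_j$. This gives $\tau(K_0^*K_0)\geqslant\sum_j\delta^3/4=\infty$, which is impossible.
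\end{proof}

\begin{lemma}\label{lem dependence}
Let $a_0,\ldots,a_m,x_0,\ldots,x_m\in\M$, with the $x_k$ not all zero. If $\sum_ka_kWx_k=0$ for all $W\in\M$, then $a_0,\ldots,a_m$ are linearly dependent.
\end{lemma}

\begin{proof}
The closed span of the vectors $(Wx_0\xi,\ldots,Wx_m\xi)$, with $W\in\M$ and $\xi\in\Hs$, reduces both $\M\otimes I$ and $\M'\otimes I$ on $\Hs\otimes\CC^{m+1}$. As $\M$ is a factor, it equals $\Hs\otimes\mathcal V$ for a nonzero subspace $\mathcal V\subseteq\CC^{m+1}$. Then $\sum_kv_ka_k=0$ for every $(v_k)\in\mathcal V$.
\end{proof}

\subsection{Stable operators}

\begin{definition}
An operator $S\in\M$ is \emph{stable} if the following holds for both $\mathcal N=\M$ and $\mathcal N=\BH$: whenever $Y_n\to I$ in $\GL$, every $A\in W^*(S)'\cap\mathcal N$ is the weak-operator limit of a bounded sequence $A_n\in W^*(S_{Y_n})'\cap\mathcal N$.
\end{definition}

The case $\mathcal N=\BH$ is needed only in Section \ref{sec generators}. The following lemma is an instance of Fort's theorem on semicontinuous set-valued maps \cite{Fort}.

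\begin{lemma}\label{lem stable}
For every $T\in\M$, the set of $X\in\GL$ for which $T_X$ is stable is residual.
\end{lemma}

\begin{proof}
Fix $\mathcal N$. Its closed unit ball is compact and metrizable in the weak-operator topology; let $\{\mathcal U_k\}$ be a countable base. By compactness, the set
\begin{equation*}
	\Sigma_k=\{X\in\GL\colon W^*(T_X)'\cap\overline{\mathcal U_k}\ne\emptyset\}
\end{equation*}
is closed in $\GL$, so its boundary is nowhere dense. Let $X$ lie on none of these boundaries, let $A$ be a contraction in $W^*(T_X)'\cap\mathcal N$, and let $X_n\to X$. If $A\in\mathcal U_k$, then $X$ is interior to $\Sigma_k$, and so $W^*(T_{X_n})'$ meets $\overline{\mathcal U_k}$ for all large $n$. Hence the distance from $A$ to the unit ball of $W^*(T_{X_n})'\cap\mathcal N$, in a compatible metric, tends to zero.
\end{proof}

We call a subset $\mathcal S\subseteq\M$ \emph{rigid} for $S$ if for each $A\in\mathcal C(S)$ there is a scalar $c$ such that $AB=cB$ for all $B\in\mathcal S$. An operator $B$ is rigid if $\{B\}$ is. In particular, $S$ is irreducible exactly when $I$ is rigid for $S$.

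\begin{lemma}\label{lem limit}
Let $S$ be stable, and let $Y_n\to I$, $B_n\to B$, and $B_n'\to B'$ in norm. If $\{B_n,B_n'\}$ is rigid for $S_{Y_n}$ for every $n$, then $\{B,B'\}$ is rigid for $S$.
\end{lemma}

\begin{proof}
Let $A\in\mathcal C(S)$ be the weak limit of a bounded sequence $A_n\in\mathcal C(S_{Y_n})$. There are scalars $c_n$ with $|c_n|\leqslant\|A_n\|$, $A_nB_n=c_nB_n$, and $A_nB_n'=c_nB_n'$. Take limits along a subsequence on which $c_n$ converges.
\end{proof}

\subsection{Independent projections}

A projection $e\in\M$ is \emph{independent} for $T$ if the map
\begin{equation*}
	(\xi_0,\xi_1,\xi_2)\mapsto\xi_0+T\xi_1+T^2\xi_2
\end{equation*}
is bounded below on $(\ran e)^3$. This map then has a left inverse with entries in $e\M$. Independence passes to subprojections. We obtain independent projections by excising a pure state, as in \cite{AAP}.

\begin{lemma}\label{lem independent}
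Let $\mathcal J$ be $\{0\}$ or $\KM$. If $I,T,T^2$ are linearly independent modulo $\mathcal J$, then some projection $e\notin\mathcal J$ is independent for $T$.
\end{lemma}

\begin{proof}
The algebra $\M/\mathcal J$ has a smallest nonzero closed ideal, and an irreducible representation not vanishing on this ideal is faithful. So $\M$ has an irreducible representation $\pi$ with kernel $\mathcal J$. By Kaplansky's lemma \cite[Theorem 4.2.7]{Aupetit}, a linear map $A$ is quadratic if $\xi,A\xi,A^2\xi$ are linearly dependent for every $\xi$. Hence some vector state of $\pi$ is a pure state $\varphi$ of $\M$ for which the matrix $\Gamma=[\varphi(T^{*i}T^j)]_{i,j=0}^2$ is positive definite.

The null space of a pure state is $\mathcal L+\mathcal L^*$, where $\mathcal L=\{y\colon\varphi(y^*y)=0\}$ \cite[Proposition 3.13.6]{Pedersen}. Write $T^{*i}T^j-\varphi(T^{*i}T^j)I=y_{ij}+z_{ij}^*$ with $y_{ij},z_{ij}\in\mathcal L$, and put
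\begin{equation*}
	h=\sum_{i,j}(y_{ij}^*y_{ij}+z_{ij}^*z_{ij}),\qquad e=\chi_{[0,\varepsilon^2]}(h).
\end{equation*}
Since $\varphi(h)=0$, we have $\varphi(e)=1$, and so $e\notin\mathcal J$. Moreover, $\|y_{ij}e\|\leqslant\varepsilon$ and $\|z_{ij}e\|\leqslant\varepsilon$. Each entry of $[eT^{*i}T^je]-\Gamma\otimes e$ thus has norm at most $2\varepsilon$, and $e$ is independent when $\varepsilon$ is small.
\end{proof}

\section{Scalar direct summands}\label{sec scalar}

Fix $T\in\M$ and $\lambda\in\CC$, and abbreviate $N=N_\lambda(T)$ and $R=R_\lambda(T)$. The product in \eqref{equ excess} is $(I-N)R$. Let $X\in\GL$ and $G=X^*X$. The ranges of $N_\lambda(T_X)$ and $R_\lambda(T_X)$ are $X\ran N$ and $X\ran R$, whence
\begin{equation}\label{equ Q}
\begin{aligned}
	\ran\tQ_\lambda(T_X)&=X\{\xi\in\ran R\colon NG\xi=0\},\\
	\ran Q_\lambda(T_X)&=X\{\xi\in\ran N\colon RG\xi=0\}.
\end{aligned}
\end{equation}
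So $\tQ_\lambda(T_X)$ and $Q_\lambda(T_X)$ are equivalent to the kernel and cokernel projections of $NGR\colon\ran R\to\ran N$.

\subsection{The two obstructions}

\begin{proposition}\label{prop invariant}
The first condition in \eqref{equ excess} is invariant under similarity. So is the property that $\lambda$ is an excess eigenvalue.
\end{proposition}

\begin{proof}
Suppose that $(I-N)R\in\KM$, and put $N'=N_\lambda(T_X)$ and $R'=R_\lambda(T_X)$. From $(I-N')XN=0$ and $R'=XRX^{-1}R'$ we get
\begin{equation*}
	(I-N')R'=(I-N')X(I-N)RX^{-1}R'\in\KM.
\end{equation*}

Let $NR=U|NR|$ be the polar decomposition. For $0<\delta<1$, put
\begin{equation*}
	R_2=\chi_{(\delta,1]}\bigl(R(I-N)R\bigr),\quad R_1=R-R_2,\quad N_1=UR_1U^*,\quad N_2=N-N_1.
\end{equation*}
The projection $R_2$ is finite, $R_1\leqslant U^*U$, and
\begin{equation*}
	\|UR_1-R_1\|\leqslant\bigl\|R_1-|NR|R_1\bigr\|+\|(I-N)R_1\|\leqslant\delta+\delta^{1/2}.
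\end{equation*}
Since $R_1GR_1\geqslant\|G^{-1}\|^{-1}R_1$, the operator $R_1U^*GR_1$ is invertible in $R_1\M R_1$ for all small $\delta$. For such $\delta$, the corner $N_1GR_1$ is corner-invertible. Block Gaussian elimination then transforms $NGR$ into $N_1GR_1\oplus\Delta$ with $\Delta\in N_2\M R_2$. By \eqref{equ Q},
\begin{equation*}
	\tQ_\lambda(T_X)\sim R_2-R(\Delta^*),\qquad Q_\lambda(T_X)\sim N_2-R(\Delta).
\end{equation*}
The projections $R(\Delta^*)$ and $R(\Delta)$ are finite and equivalent. Therefore $\tQ_\lambda(T_X)\prec Q_\lambda(T_X)$ if and only if $R_2\prec N_2$. Choosing one $\delta$ that works for both $X$ and $I$ proves the second assertion.
\end{proof}

The other obstruction is known (compare \cite{Hsin} and \cite[Section 5]{MSYY}).

\begin{lemma}\label{lem quadratic}
If $\dim\M>4$, then every quadratic operator $S\in\M$ is reducible.
\end{lemma}

\begin{proof}
Let $(S-\lambda I)(S-\mu I)=0$ and $P=N_\lambda(S)$. Then $S=\lambda P+\mu(I-P)+C$ with $C\in P\M(I-P)$. If $C=0$, then $S$ is normal and hence reducible. Otherwise take the polar decomposition $C=|C^*|U$ and a maximal abelian self-adjoint subalgebra $\mathcal A$ of $R(C)\M R(C)$ containing $|C^*|$. For every projection $e\in\mathcal A$, the projection $e+U^*eU$ commutes with $S$. If $S$ were irreducible, every nonzero such $e$ would satisfy $e=P$ and $U^*eU=I-P$. Then $P$ would be minimal and equivalent to $I-P$, so that $\dim\M=4$.
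\end{proof}

\subsection{Removing scalar summands}

\begin{proposition}\label{prop remove}
Suppose that $T$ has no excess eigenvalue and that $q(T)\in\KM$ for a polynomial $q$ of degree two. After replacing $T$ by a suitable similar operator, the following holds. Every $X_0\in\GL$ with $X_0^*X_0-I$ finite has an open neighborhood in which the set
\begin{equation*}
	\{X\in\GL\colon Q_\lambda(T_X)=0~\text{for all}~\lambda\in\CC\}
\end{equation*}
is residual.
\end{proposition}

\begin{proof}
By Lemma \ref{lem countable} applied to $q(T)$, the operator $T$ has at most countably many eigenvalues. If $\omega$ is a faithful normal state on $\M$, then
\begin{equation*}
	\omega(Q_\lambda(S))=\inf_n\omega\Bigl(\bigl(I+n|S-\lambda I|^2+n|(S-\lambda I)^*|^2\bigr)^{-1}\Bigr)
\end{equation*}
is upper semicontinuous in $S$. So $\Omega_\lambda=\{X\in\GL\colon Q_\lambda(T_X)=0\}$ is a $G_\delta$ set. It suffices to find a neighborhood of $X_0$ in which every $\Omega_\lambda$ is dense.

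Call $\lambda$ \emph{exceptional} if $N_\lambda(T)$ is infinite and $(I-N_\lambda(T))R_\lambda(T)\notin\KM$. By Proposition \ref{prop invariant}, this notion is invariant under similarity. Since $q(\lambda)N_\lambda(T)=q(T)N_\lambda(T)\in\KM$, exceptional scalars are roots of $q$, and there are at most two.

\emph{Step 1. If $\lambda$ is not exceptional, then $\Omega_\lambda$ is dense in $\GL$.}
Let $S$ be similar to $T$, and let $N,R,Q,\tQ$ be the four projections attached to $S$ and $\lambda$. We claim that $Q\precsim\tQ$. If $(I-N)R\in\KM$, this holds because $\lambda$ is not an excess eigenvalue of $S$. Otherwise $R$ is infinite and $N$ is finite, and $R-\tQ\precsim N$ shows that $\tQ$ is infinite. The claim follows.

Choose a partial isometry $W$ with $WW^*=Q$ and $W^*W\leqslant\tQ$, and let $G=I+t(W+W^*)$ for small $t>0$. Then $NGR=NR+tW$. The operator $NR$ vanishes on $\ran\tQ$ and has range projection $N-Q$. Hence $R(NGR)=N$, and $Q_\lambda(S_{G^{1/2}})=0$ by \eqref{equ Q}. Now let $t\to0$.

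\emph{Step 2. We may assume that $R_\nu(T)$ is bounded below on $\ran N_\nu(T)$ for every exceptional $\nu$.}
Let $\lambda$ be exceptional, $N=N_\lambda(T)$, and $R=R_\lambda(T)$. If there is a second exceptional scalar $\mu$, put $R'=N_\mu(T)$, and note that $N\leqslant R_\mu(T)$. If not, put $R'=\chi_{(\delta,1]}(R(I-N)R)$, with $\delta>0$ so small that $R'$ is infinite. In both cases $R'\leqslant R$ is infinite, and $(\xi,\eta)\mapsto\xi+\eta$ is bounded below on $\ran N\oplus\ran R'$: apply $T-\lambda I$ in the first case and $I-N$ in the second.

Let $V_1,V_2\in\M$ be isometries with range projections $N,R'$. The row $(V_1\ V_2)$ is left invertible, so there is $\Phi\in\M$ with $\Phi V_1=\Phi V_2=I$. Put $G=\frac12I+\Phi^*\Phi$. Then $V_2^*GV_1=I+\frac12V_2^*V_1$ is invertible. Consequently $R_\nu(T)G$ is bounded below on $\ran N_\nu(T)$ for each exceptional $\nu$. With $X=G^{1/2}$, we have $R_\nu(T)G=R_\nu(T)XR_\nu(T_X)X$. So $T_X$ has the required property, and we replace $T$ by it.

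\emph{Step 3. If $\lambda$ is exceptional, then $\Omega_\lambda$ is dense near $X_0$.}
Put $L=X_0^*X_0-I$, $N=N_\lambda(T)$, and $R=R_\lambda(T)$. Let $X$ be close to $X_0$ and $G=X^*X$. Then $G-L$ is close to $I$, so Step 2 gives $B\in\M$ with $BR(G-L)N=N$. For real $t$ near $1$, put
\begin{equation*}
	G_t=G-L+tL,\qquad X_t=XG^{-1/2}G_t^{1/2}.
\end{equation*}
Then $X_t^*X_t=G_t$, and $X_t\to X$ as $t\to1$. If $X_t\notin\Omega_\lambda$, there is a nonzero $\xi\in\ran N$ with $RG_t\xi=0$, and hence $\xi+tBRL\xi=0$. Since $BRL$ is finite, Lemma \ref{lem countable} allows this for at most countably many $t$.
\end{proof}

\section{Marked operators}\label{sec marked}

Let $E$ be an independent projection for $S$. We put
\begin{equation}\label{equ F}
\begin{gathered}
	F_1=E\vee R(SE),\qquad F_2=F_1\vee R(S^2E),\qquad D=F_2-F_1,\\
	x=(I-F_1)S^2E,\qquad b=x^*x.
\end{gathered}
\end{equation}
By independence, $x$ is corner-invertible in $D\M E$.

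\begin{definition}
Let $m\in\{1,2\}$, and let $J_i$ $(1\leqslant i\leqslant m)$ be disjoint bounded open intervals. An operator $S\in\M$ is \emph{marked} by these intervals if
\begin{enumerate}
\item their endpoints lie outside $\sigma(S^*S)$, and each $E_i=\chi_{J_i}(S^*S)$ is nonzero;
\item $E=\sum_iE_i$ is independent for $S$;
\item either $m=1$ and $E$ is minimal in $\M$, or $m=2$ and $E_1bE_2$ is corner-invertible in $E_1\M E_2$.
\end{enumerate}
\end{definition}

The operators marked by given intervals form an open set, on which $E_i$ and the operators in \eqref{equ F} depend norm continuously on $S$. All of them belong to $W^*(S)$. We write $E(S)$, $F_2(S)$, and so on when necessary, and we keep the intervals fixed when $S$ is perturbed.

Let $Z=Z(S)$ be the projection onto the closed span of $W^*(S)E\Hs$. It is the central support of $E$ in $W^*(S)$, and $F_2\leqslant Z$. If $A\in\mathcal C(S)$ and $AE=cE$, then $AZ=cZ$. Therefore
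\begin{equation}\label{equ goal}
	S~\text{is irreducible if $E$ is rigid for $S$ and $Z=I$.}
\end{equation}
We call $Y\in\GL$ \emph{admissible} for $S$ if $YF_1=F_1Y=F_1$.

\begin{lemma}\label{lem admissible}
Let $S$ be marked.
\begin{enumerate}
\item If $Y$ is admissible and close enough to $I$, then $S_Y$ is marked, $E_i(S_Y)=E_i$, $F_1(S_Y)=F_1$, and $F_2(S_Y)=R(YF_2)$.
\item There are $Y$ arbitrarily close to $I$, with $Y-I\in D\M D$, such that $E$ is rigid for $S_Y$.
\item Every $Y$ as in $(1)$ is a norm limit of admissible operators $Y'$ such that $E$ is rigid for $S_{Y'}$. If $Y$ commutes with $F_2$, the $Y'$ can be chosen to commute with $F_2$.
\item If $S$ is stable, then $E$ is rigid for $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operators $Y^{\pm1}$ and their adjoints fix $\ran F_1$ pointwise, so $S_Y^*S_YE_i=S^*SE_i$. Hence $E_i\leqslant E_i(S_Y)$, and equality holds once these projections are at distance less than $1$. The rest follows from $S_Y^kE=YS^kE$.

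(2) If $m=1$, take $Y=I$. Let $m=2$, and write $E_1bE_2=hu$, where $h$ is positive and invertible in $E_1\M E_1$, $uu^*=E_1$, and $u^*u=E_2$. By Theorem \ref{thm FSW}, there are positive invertible $s,t\in E_1\M E_1$, arbitrarily close to $E_1bE_1$ and $h$, with $\{s,t\}'\cap E_1\M E_1=\CC E_1$. Put
\begin{equation*}
	b'=s+tu+u^*t+E_2bE_2,\qquad Y=I-D+\bigl((x^{-1})^*b'x^{-1}\bigr)^{1/2},
\end{equation*}
where $x^{-1}\in E\M D$ is the inverse of $x$. Then $Y\to I$ as $b'\to b$. By (1), $x(S_Y)=Yx$, and so $b(S_Y)=b'$. Thus $W^*(S_Y)$ contains $E_1,E_2,b'$, and hence $s,t,u$. An element of $\mathcal C(S_Y)$ is therefore a scalar on $\ran E_1$ and, as it commutes with $u$, the same scalar on $\ran E_2$.

(3) Apply (2) to $S_Y$ to obtain $Y''$ near $I$, and take $Y'=Y''Y$. If $Y$ commutes with $F_2$, then $D(S_Y)=D$, so $Y''$ commutes with $F_2$ too.

(4) Combine (2) with Lemma \ref{lem limit}.
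\end{proof}

We now construct marked operators in a given similarity orbit.

\begin{lemma}\label{lem marking}
Let $e\ne0$ be an independent projection for $T$ which is either minimal or the sum of two equivalent projections. There is $X\in\GL$ such that $S=T_X$ is marked, $E(S)\sim e$, and
\begin{enumerate}
\item if $e$ is finite, then $X^*X-I$ is finite;
\item if $e$ is infinite, then $\ran(I-F_2(S))$ contains no nonzero invariant subspace of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
By independence, there are $\Phi_1,\Phi_2\in e\M$ with
\begin{equation}\label{equ dual}
	\Phi_iT^je=\delta_{ij}e\qquad(i=1,2;\ j=0,1,2).
\end{equation}
If $e$ is infinite, we make a special choice of $\Phi_1$. Take a partial isometry $\Psi\in e\M$ with $N(\Psi)=e\vee R(Te)\vee R(T^2e)$, and let
\begin{equation}\label{equ special}
	\Phi_1=\Phi_2T-(\Phi_2T^3e)\Phi_2+\Psi.
\end{equation}
This choice satisfies \eqref{equ dual}. In either case put
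\begin{equation*}
	\Phi_0=\Phi_1T,\qquad V_0=e,\qquad V_1=Te,\qquad V_2=T^2e-\Phi_0T^2e.
\end{equation*}
Then $\Phi_iV_j=\delta_{ij}e$ for $0\leqslant i,j\leqslant2$. Hence $\Pi=I-\sum_jV_j\Phi_j$ is an idempotent with range $\bigcap_j\ker\Phi_j$ and kernel $\sum_{j=0}^2T^j\ran e$.

If $e$ is minimal, let $m=1$ and $a=h=e_1=e$. Otherwise let $m=2$, write $e=e_1+e_2$ with $e_1=uu^*$ and $e_2=u^*u$, and put $a=e_1+2e_2$ and $h=e+\frac12(u+u^*)$. For $r\geqslant1$, the operator
\begin{equation*}
	G_r=r^{-1}\Phi_0^*a^{-1}\Phi_0+\Phi_1^*\Phi_1+\Phi_2^*h\Phi_2+\Pi^*\Pi
\end{equation*}
is positive and invertible. Let $X=G_r^{1/2}$ and $S=T_X$. The subspaces $X\ran V_j$ $(j=0,1,2)$ and $X\ran\Pi$ are mutually orthogonal with sum $\Hs$. We have
\begin{equation*}
	T^*G_rTV_0=T^*\Phi_1^*=\Phi_0^*=rG_rV_0a,\qquad\text{that is,}\qquad S^*S\,XV_0=XV_0\,(ra).
\end{equation*}
The orthogonal complement of $X\ran V_0$ is $X\ker\Phi_0$. For $\xi\in\ker\Phi_0$,
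\begin{equation*}
	\|SX\xi\|^2=\langle G_rT\xi,T\xi\rangle\leqslant\langle G_1T\xi,T\xi\rangle\leqslant\kappa\langle G_1\xi,\xi\rangle=\kappa\|X\xi\|^2,
\end{equation*}
where $\kappa\geqslant1$ does not depend on $r$. Fix $r>\kappa$. For $1\leqslant j\leqslant m$, the number $jr$ is an isolated point of $\sigma(S^*S)$ with spectral subspace $X\ran e_j$. Let $J_j$ be a small interval around it.

The partial isometry $U=r^{1/2}XV_0a^{1/2}$ satisfies $U^*U=e$ and $Ue_jU^*=E_j$. Since $S^kU=r^{1/2}XT^ka^{1/2}$, the projection $E$ is independent for $S$, and $xU=r^{1/2}XV_2a^{1/2}$. Hence $U^*bU=ra^{1/2}ha^{1/2}$. When $m=2$, the $(1,2)$ corner of this operator is a nonzero multiple of $u$. Thus $S$ is marked.

Assertion (1) is clear from the formula for $G_r$. For (2), note that $\ran(I-F_2)=X\ran\Pi$. If $\xi$ and $T\xi$ both lie in $\ran\Pi$, then $\Phi_1\xi=\Phi_2\xi=\Phi_2T\xi=0$, and so $\Psi\xi=0$ by \eqref{equ special}. Thus $\xi\in\ker\Pi\cap\ran\Pi=\{0\}$.
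\end{proof}

This already settles the operators that are not quadratic modulo $\KM$.

\begin{proposition}\label{prop essential}
If $I,T,T^2$ are linearly independent modulo $\KM$, then $T$ is similar to an irreducible operator.
\end{proposition}

\begin{proof}
Lemma \ref{lem independent} gives an infinite independent projection, which is a sum of two equivalent projections. Take $S$ from Lemma \ref{lem marking} and then $Y$ close to $I$ from Lemma \ref{lem admissible}(2). We have $F_2(S_Y)=F_2$, and $Y$ fixes $\ran(I-F_2)$ pointwise. The subspace $\ran(I-Z(S_Y))\subseteq\ran(I-F_2)$ is invariant under $S_Y$, hence under $S$, and so it is zero. Now apply \eqref{equ goal} to $S_Y$.
\end{proof}

\section{Strongly reducible operators}\label{sec SR}

In the first two subsections, $\M$ is semifinite with a faithful normal semifinite trace $\tau$.

\subsection{A corner attached to two eigenvalues}

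For $S\in\M$ and scalars $\lambda,\mu$, possibly equal, put
\begin{equation}\label{equ P}
\begin{gathered}
	P_1=N_\lambda(S),\qquad P_2=N\bigl((S-\lambda I)(S-\mu I)\bigr)-P_1,\qquad P_3=I-P_1-P_2,\\
	C_{\lambda\mu}(S)=P_1SP_2.
\end{gathered}
\end{equation}
These operators lie in $W^*(S)$. On passing from $S$ to $S_Y$, the projections $P_1$ and $P_1+P_2$ become $R(YP_1)$ and $R(Y(P_1+P_2))$. In particular, $C_{\lambda\mu}(S_Y)$ is norm continuous in $Y$.

\begin{lemma}\label{lem corner}
If $S$ is stable and not quadratic, then $C_{\lambda\mu}(S)$ is rigid for $S$.
\end{lemma}

\begin{proof}
Write $C=C_{\lambda\mu}(S)$ and $B=P_1SP_3$. We have $P_3\ne0$, and we may assume that $C\ne0$. Let $H\in P_2\M P_2$ be positive and invertible, let $y\in P_2\M P_3$, and put
\begin{equation*}
	Y=(P_1+H^{-1/2}+P_3)(I-y).
\end{equation*}
The projections in \eqref{equ P} are the same for $S_Y$ as for $S$, and
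\begin{equation}\label{equ corners}
	P_1S_YP_2=CH^{1/2},\qquad P_1S_YP_3=B+Cy.
\end{equation}
Fix $0<\varepsilon<1$. By Lemma \ref{lem limit}, it suffices to find $H$ and $y$ with $\|H-P_2\|\leqslant\varepsilon$ and $\|y\|\leqslant\varepsilon$ such that $R(C)$ is rigid for $S_Y$.

Partition $R(C)$ into the spectral projections of $CC^*$ for the intervals $((1+\varepsilon)^k,(1+\varepsilon)^{k+1}]$, $k\in\mathbb Z$. Refine this to a finite or countable partition $e_0,e_1,\ldots$ of $R(C)$ into nonzero finite projections with $e_j\precsim e_0\precsim P_3$. If $\M$ is of type $\mathrm I$, take all $e_j$ minimal. If $\M$ is of type $\mathrm{II}$, arrange that $e_1\sim e_0$. Choose distinct numbers $\alpha_j$, each in the interval belonging to $e_j$. Then
\begin{equation*}
	(1+\varepsilon)^{-1}CC^*\leqslant\sum_j\alpha_je_j\leqslant(1+\varepsilon)CC^*.
\end{equation*}
So the equation $CHC^*=\sum_j\alpha_je_j$ defines a positive operator $H\in R(C^*)\M R(C^*)$. Extend it by the identity on $\ran(P_2-R(C^*))$. Then $\|H-P_2\|\leqslant\varepsilon$.

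Since $CC^*$ is invertible on each of the above spectral subspaces, there are $c_j\in P_2\M e_j$ with $Cc_j=e_j$. If each $r_j\in e_j\M P_3$ satisfies
\begin{equation}\label{equ rows}
	\|c_j\|\,\|r_j-e_jB\|<2^{-j-1}\varepsilon,
\end{equation}
then $y=\sum_jc_j(r_j-e_jB)$ has norm at most $\varepsilon$, and $e_j(B+Cy)=r_j$. Subject to \eqref{equ rows}, we shall choose the $r_j$ so that the operators $w_j=r_jr_0^*\in e_j\M e_0$ satisfy
\begin{equation}\label{equ w}
	R(w_j)=e_j\quad\text{for all}~j,\qquad\{|w_j|\colon j\geqslant0\}'\cap e_0\M e_0=\CC e_0.
\end{equation}

As $e_0$ is finite and $e_0\precsim P_3$, we can choose $r_0$ mapping onto $\ran e_0$. Then $w_0$ is invertible in $e_0\M e_0$, and the map $r\mapsto rr_0^*$ from $e_j\M P_3$ to $e_j\M e_0$ is surjective, hence open. As $e_j\precsim e_0$, we can choose $r_j$ so that $w_j$ maps onto $\ran e_j$. In type $\mathrm I$ this gives \eqref{equ w}.

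In type $\mathrm{II}$, we adjust $r_0$ and $r_1$ before choosing the $r_j$ with $j\geqslant2$. Since $e_1\sim e_0$ is finite, $w_1=v|w_1|$ is corner-invertible. By Theorem \ref{thm FSW}, there are positive invertible $s,t\in e_0\M e_0$, arbitrarily close to $w_0$ and $|w_1|$, with $\{s,t\}'\cap e_0\M e_0=\CC e_0$. Put
\begin{equation*}
	r_0'=s^{1/2}w_0^{-1/2}r_0,\qquad r_1'=r_1+\bigl(vt-r_1(r_0')^*\bigr)s^{-1}r_0'.
\end{equation*}
Then $r_0'(r_0')^*=s$ and $r_1'(r_0')^*=vt$, and $(r_0',r_1')\to(r_0,r_1)$ as $(s,t)\to(w_0,|w_1|)$. Replacing $r_0,r_1$ by $r_0',r_1'$, we obtain \eqref{equ w} in this case as well.

By \eqref{equ corners}, $W^*(S_Y)$ contains $CHC^*$, hence every $e_j$, and hence every $w_j$. Let $A\in\mathcal C(S_Y)$. By \eqref{equ w}, $Ae_0=ce_0$ for a scalar $c$. Then $Aw_j=w_jA=cw_j$, so $Ae_j=ce_j$ for all $j$. Thus $R(C)$ is rigid for $S_Y$.
\end{proof}

\subsection{The complementary summand}

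In this subsection we assume that
\begin{equation}\label{equ standing}
	S~\text{is stable and marked},\qquad E~\text{is finite},\qquad q(S)\in\KM,
\end{equation}
where $q$ is a nonzero polynomial. We use the notation of Section \ref{sec marked} and write $Z^\perp=I-Z$.

\begin{lemma}\label{lem algebraic}
Under \eqref{equ standing}, $p(S)Z^\perp=0$ for some nonzero polynomial $p$.
\end{lemma}

\begin{proof}
Let $Y_n\to I$ be admissible operators such that $E$ is rigid for $S_n=S_{Y_n}$. For $B_n\in\M$, we have the implication
\begin{equation}\label{equ principle}
	R(B_n)\leqslant Z(S_n)\quad\text{and}\quad\|B_n-B\|\to0\qquad\Longrightarrow\qquad Z^\perp B=0.
\end{equation}
Indeed, $\{E,B_n\}$ is rigid for $S_n$, so $\{E,B\}$ is rigid for $S$ by Lemma \ref{lem limit}, and $Z^\perp\in\mathcal C(S)$ annihilates $E$. We apply \eqref{equ principle} in two ways, according to the size of
\begin{equation*}
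	L=\bigvee_{k\geqslant0}R(S^{*k}F_2)\leqslant Z.
\end{equation*}

\emph{Case 1: $L$ is finite.}
Choose $l$ with $(l+1)\tau(D)>\tau(L)$. The row $(D,S^*D,\ldots,S^{*l}D)$ maps $(\ran D)^{l+1}$ into $\ran L$, so its null projection in $M_{l+1}(D\M D)$ is nonzero. A nonzero column of this projection gives $x_0,\ldots,x_l\in D\M D$, not all zero, with
\begin{equation}\label{equ relation}
	\sum_{k=0}^lS^{*k}x_k=0.
\end{equation}
Let $W\in Z^\perp\M D$. Then $I+n^{-1}W$ is admissible, so Lemma \ref{lem admissible}(3) allows us to take $Y_n=I+n^{-1}W+O(n^{-2})$. Put
\begin{equation*}
	B_n=n\sum_kS_n^{*k}Y_nx_k=n(Y_n^*)^{-1}\sum_kS^{*k}Y_n^*Y_nx_k.
\end{equation*}
Since $R(Y_nx_k)\leqslant F_2(S_n)$, we have $R(B_n)\leqslant Z(S_n)$. Since $W^*x_k=0$, we have $Y_n^*Y_nx_k=x_k+n^{-1}Wx_k+O(n^{-2})$. By \eqref{equ relation}, $B_n\to\sum_kS^{*k}Wx_k$. Now \eqref{equ principle} shows that
\begin{equation*}
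	\sum_kS^{*k}Z^\perp W'x_k=0\qquad\text{for all}~W'\in\M.
\end{equation*}
By Lemma \ref{lem dependence}, the operators $S^{*k}Z^\perp$ are linearly dependent, as required.

\emph{Case 2: $L$ is infinite.}
Let $K=q(S)$, and let $f\leqslant Z^\perp$ be a finite projection. Since $F_2$ is finite and $K\in\KM$, the projection $(L-F_2)\wedge\chi_{[0,n^{-2}]}(|K|)$ is infinite. So there are partial isometries $W_n$ with
\begin{equation*}
	W_n^*W_n=f,\qquad W_nW_n^*\leqslant L-F_2,\qquad\|KW_n\|\leqslant n^{-2}.
\end{equation*}
The operator $I+n^{-1}W_n$ is admissible and commutes with $F_2$. By Lemma \ref{lem admissible}(3), we may take $Y_n=I+n^{-1}W_n+O(n^{-2})$ commuting with $F_2$. Then $F_2(S_n)=F_2$ and $S_n^{*k}\ran F_2=(Y_n^*)^{-1}S^{*k}\ran F_2$. Hence $(Y_n^*)^{-1}\ran L\subseteq\ran Z(S_n)$, and the operator
\begin{equation*}
	B_n=n\,q(S_n)(Y_n^*)^{-1}W_n=nY_nK(Y_n^*Y_n)^{-1}W_n
\end{equation*}
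satisfies $R(B_n)\leqslant Z(S_n)$. Since $W_n^2=0$, we have $(Y_n^*Y_n)^{-1}W_n=W_n-n^{-1}f+O(n^{-2})$, and so $B_n\to-Kf$. By \eqref{equ principle}, $Kf=Z^\perp Kf=0$. As $Z^\perp$ is a sum of finite projections, $q(S)Z^\perp=0$.
\end{proof}

\begin{lemma}\label{lem vanish}
Under \eqref{equ standing}, $C_{\lambda\mu}(S)Z^\perp=0$ for all scalars $\lambda,\mu$.
\end{lemma}

\begin{proof}
Write $C=C_{\lambda\mu}(S)$, and suppose that $CZ^\perp\ne0$. Choose a nonzero $W\in R(CZ^\perp)\M D$, and let $Y=I+tW$ with $t>0$ small. Then $Y$ is admissible and $Y^{-1}=I-tW$. Since $R(W)\leqslant P_1$, the projections in \eqref{equ P} are the same for $S_Y$ as for $S$, and $(S-\lambda I)W=0$. Therefore
\begin{equation*}
	C_{\lambda\mu}(S_Y)=P_1Y(S-\lambda I)Y^{-1}P_2=C+tW(S-\lambda I)P_2.
\end{equation*}
The projection $Z^\perp$ is central in $W^*(S)$, and $WZ^\perp=DZ^\perp=0$. It follows that
\begin{equation*}
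	(YD)^*C_{\lambda\mu}(S_Y)Z^\perp=(D+tW^*)CZ^\perp=tW^*CZ^\perp\ne0.
\end{equation*}
As $R(YD)\leqslant F_2(S_Y)$, we conclude that $F_2(S_Y)C_{\lambda\mu}(S_Y)\ne0$. This is an open condition on $Y\in\GL$.

By Lemma \ref{lem stable}, there is thus a sequence $Y_n\to I$ in $\GL$ such that each $S_n=S_{Y_n}$ is stable and marked, with $F_2(S_n)C_{\lambda\mu}(S_n)\ne0$. A marked operator is not quadratic. By Lemmas \ref{lem admissible}(4) and \ref{lem corner}, each $A\in\mathcal C(S_n)$ acts as a scalar on $\ran Z(S_n)$ and as a scalar on $\ran C_{\lambda\mu}(S_n)$. Applying $A$ to $F_2(S_n)C_{\lambda\mu}(S_n)$ shows that the two scalars agree. So $\{E(S_n),C_{\lambda\mu}(S_n)\}$ is rigid for $S_n$, and $\{E,C\}$ is rigid for $S$ by Lemma \ref{lem limit}. Since $Z^\perp E=0$, we get $CZ^\perp=Z^\perp C=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop generic}
Assume \eqref{equ standing}. If $Q_\lambda(S)=0$ for all $\lambda$, then $Z=I$ and $S$ is irreducible.
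\end{proposition}

\begin{proof}
Suppose that $Z\ne I$, and let $S'$ be the restriction of $S$ to $\ran Z^\perp$. By Lemma \ref{lem vanish},
\begin{equation*}
	N_\lambda(S)(S-\lambda I)\xi=0\qquad\text{for all}~\xi\in\ker(S'-\lambda I)(S'-\mu I).
\end{equation*}
Taking $\mu=\lambda$ gives $\ker(S'-\lambda I)^2=\ker(S'-\lambda I)$. Taking $\mu\ne\lambda$ shows that distinct eigenspaces of $S'$ are orthogonal. Since $S'$ is algebraic by Lemma \ref{lem algebraic}, it is a finite orthogonal direct sum of scalars. Hence $Q_\lambda(S)\ne0$ for some $\lambda$, contrary to the hypothesis. Thus $Z=I$, and $S$ is irreducible by Lemma \ref{lem admissible}(4) and \eqref{equ goal}.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm main}
Let $\M$ be a separable factor with $\dim\M>4$ and let $T\in\M$. The following are equivalent:
\begin{enumerate}
\item $T$ is strongly reducible;
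\item $T$ is quadratic, or there is a scalar $\lambda$ such that $Q_\lambda(XTX^{-1})\ne0$ for every invertible $X\in\M$;
\item $T$ is quadratic or has an excess eigenvalue.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3)\Rightarrow(2)$. This follows from Proposition \ref{prop invariant}.

$(2)\Rightarrow(1)$. Use Lemma \ref{lem quadratic} and the fact that every subprojection of $Q_\lambda(S)$ commutes with $S$.

$(1)\Rightarrow(3)$. Suppose that $T$ is not quadratic and has no excess eigenvalue. We show that $T$ is similar to an irreducible operator. By Proposition \ref{prop essential}, we may assume that $q(T)\in\KM$ for a polynomial $q$ of degree two. Since $q(T)\ne0$, the factor $\M$ is semifinite. Replace $T$ by the similar operator provided by Proposition \ref{prop remove}.

Lemma \ref{lem independent}, with $\mathcal J=\{0\}$, gives a nonzero independent projection $e$ for $T$. Passing to a subprojection, we may take $e$ finite, and either minimal or the sum of two equivalent projections. By Lemma \ref{lem marking}, there is $X_0\in\GL$ such that $T_{X_0}$ is marked and both $E(T_{X_0})$ and $X_0^*X_0-I$ are finite. For all $X$ near $X_0$, the operator $T_X$ is marked and $E(T_X)\sim e$. By Lemma \ref{lem stable}, Proposition \ref{prop remove}, and the Baire category theorem, we can choose such an $X$ for which $T_X$ is stable and $Q_\lambda(T_X)=0$ for all $\lambda$. Then $T_X$ is irreducible by Proposition \ref{prop generic}.
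\end{proof}

\begin{remark}
Let $T$ satisfy \eqref{equ old}. Then $T$ is not quadratic and $T^*$ has no nonzero eigenvalue. So $T$ is strongly reducible exactly when
\begin{equation*}
	R(T^*)R(T)\in\KM\qquad\text{and}\qquad R(T)\wedge R(T^*)\prec N(T)\wedge N(T^*).
\end{equation*}
For these operators, this pair of conditions is therefore equivalent to each of the conditions in \cite[Theorem 3.4]{MSYY}.
\end{remark}

The following example shows that an excess eigenvalue can occur alongside an arbitrary compact diagonal entry.

\begin{example}
Let $\Hs$ be infinite-dimensional, $V\in\BH$ an isometry, $B\in\BH$ a nonzero compact operator, and
\begin{equation*}
	T=\begin{pmatrix}0&V\\0&B\end{pmatrix}\in\mathcal B(\Hs\oplus\Hs).
\end{equation*}
Then $T$ is not quadratic. For $\lambda\ne0$, the operator $T-\lambda I$ is Fredholm, so $\lambda$ is not an excess eigenvalue. We have $R(T^*)=0\oplus I$, and $\ran T=\{(V\xi,B\xi)\colon\xi\in\Hs\}$ is closed. Hence $R(T^*)R(T)$ is compact, $\tQ_0(T)=0$, and $Q_0(T)=N(V^*)\oplus0$. Thus $T$ is similar to an irreducible operator if and only if $V$ is unitary.
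\end{example}

\section{Applications}\label{sec applications}

The next theorem was proved for matrices in \cite{Hsin}, and for algebraic operators in finite and type $\mathrm{III}$ factors in \cite[Theorems 5.4 and 5.6]{MSYY}.

\begin{theorem}\label{thm types}
Let $\M$ be a separable factor with $\dim\M>4$ and let $T\in\M$.
\begin{enumerate}
\item If $\M$ is finite with tracial state $\tau$, then $T$ is strongly reducible if and only if it is quadratic or $\tau(R(T-\lambda I))<\frac12$ for some $\lambda$.
\item If $\M$ is of type $\mathrm{III}$, or if $(T-\lambda I)^2\notin\KM$ for all $\lambda$, then $T$ is strongly reducible if and only if it is quadratic.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N=N_\lambda(T)$ and $R=R_\lambda(T)$. We apply Theorem \ref{thm main}.

(1) Here $\KM=\M$. The right and left supports of $NR$ are $R-\tQ_\lambda(T)$ and $N-Q_\lambda(T)$. Hence
\begin{equation*}
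	\tau(Q_\lambda(T))-\tau(\tQ_\lambda(T))=\tau(N)-\tau(R)=1-2\tau(R),
\end{equation*}
and $\lambda$ is an excess eigenvalue exactly when $\tau(R)<\frac12$.

(2) If $\lambda$ is an excess eigenvalue, then $(T-\lambda I)^2=(T-\lambda I)(I-N)R(T-\lambda I)$ belongs to $\KM$. In type $\mathrm{III}$ this means that $(T-\lambda I)^2=0$.
\end{proof}

If $S$ is multi-cyclic with $m$ generating vectors, then $\dim\ker(S-\lambda I)^*\leqslant m$ for all $\lambda$. The following corollary therefore contains \cite[Theorem 6.5]{MSYY}.

\begin{corollary}
Let $S$ act on a separable infinite-dimensional Hilbert space, and suppose that all eigenspaces of $S^*$ are finite-dimensional. Then $T\oplus S$ is similar to an irreducible operator for every operator $T$ on a separable Hilbert space.
\end{corollary}

\begin{proof}
The kernel of $(S-\lambda I)^*(S-\mu I)^*$ is always finite-dimensional, so $S$ is not quadratic. For each $\lambda$, the projection $R(S-\lambda I)$ has finite corank. Hence $R((S-\lambda I)^*)$ has infinite rank, and the product of these two projections is not compact. So $T\oplus S$ is not quadratic and has no excess eigenvalue.
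\end{proof}

\section{Generators in similarity orbits}\label{sec generators}

An operator $S$ is a \emph{generator} of $\M$ if $W^*(S)=\M$. The construction in the following lemma is the one used in \cite{FSW}.

\begin{lemma}\label{lem generators}
If all corners of $\M$ are singly generated, then the generators are norm dense in $\M$.
\end{lemma}

\begin{proof}
Let $A,B\in\M$ be self-adjoint. Approximate $A$ by an operator with finite spectrum, and do the same with each corresponding diagonal block of $B$. After one more small perturbation, there are nonzero projections $p_1,\ldots,p_n$ with sum $I$ such that $A=\sum_j\alpha_jp_j$ with distinct $\alpha_j$, $p_jBp_j\in\mathbb Rp_j$, and $p_jBp_k\ne0$ for $j\ne k$. Let the self-adjoint pair $s_j,t_j$ generate $p_j\M p_j$. For small $\delta>0$, the von Neumann algebra generated by $A+\delta\sum_js_j$ and $B+\delta\sum_jt_j$ contains each $p_j$, hence each $p_j\M p_j$ and each $p_jBp_k$. Since $\M$ is a factor, $p_j\M p_jBp_k\M p_k$ spans a weakly dense subspace of $p_j\M p_k$ for $j\ne k$. So this algebra is $\M$.
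\end{proof}

\begin{theorem}\label{thm generator}
Let $\M$ be a separable factor with $\dim\M>4$ all of whose corners $P\M P$ are singly generated, and let $T\in\M$. Then $W^*(XTX^{-1})=\M$ for some invertible $X\in\M$ if and only if $T$ is not quadratic and has no excess eigenvalue.
\end{theorem}

\begin{proof}
Generators are irreducible, so Theorem \ref{thm main} gives the necessity. For the sufficiency, we first find a marked operator $S$ similar to $T$ with
\begin{equation}\label{equ full}
	Z=I\qquad\text{and}\qquad E\M E\subseteq W^*(S).
\end{equation}
By Lemma \ref{lem generators}, the pair $s,t$ in the proof of Lemma \ref{lem admissible}(2) can be chosen to generate $E_1\M E_1$. The conclusion of Lemma \ref{lem admissible}(2) then improves to $E\M E\subseteq W^*(S_Y)$; for minimal $E$ this is automatic. If $I,T,T^2$ are linearly independent modulo $\KM$, the proof of Proposition \ref{prop essential} now yields \eqref{equ full}.

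Otherwise, the proof of Theorem \ref{thm main} gives a stable marked operator $S$ similar to $T$ with $Z=I$. Choose $Y_n\to I$ with $E\M E\subseteq W^*(S_{Y_n})$. By stability with $\mathcal N=\BH$, every element of $W^*(S)'$ is a weak limit of operators commuting with $E\M E$. The double commutant theorem gives \eqref{equ full}.

Since $E$ has central support $I$ in $W^*(S)$, there are partial isometries $v_j\in W^*(S)$ with $v_j^*v_j\leqslant E$ and $\sum_jv_jv_j^*=I$. For $A\in\M$, we have $v_j^*Av_k\in E\M E$, and hence $A=\sum_{j,k}v_j(v_j^*Av_k)v_k^*\in W^*(S)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAP}
C. A. Akemann, J. Anderson, and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. \textbf{38} (1986), 1239--1260.

\bibitem{Aupetit}
B. Aupetit, \emph{A Primer on Spectral Theory}, Springer, New York, 1991.

\bibitem{FSW}
J. Fang, R. Shi, and S. Wen, \emph{On irreducible operators in factor von Neumann algebras}, Linear Algebra Appl. \textbf{565} (2019), 239--243; arXiv:1805.10936.

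\bibitem{FJ}
C. K. Fong and C. Jiang, \emph{Normal operators similar to irreducible operators}, Acta Math. Sinica (N.S.) \textbf{10} (1994), 132--135.

\bibitem{Fort}
M. K. Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen \textbf{2} (1951), 100--102.

\bibitem{Gilfeather}
F. Gilfeather, \emph{Strong reducibility of operators}, Indiana Univ. Math. J. \textbf{22} (1972), 393--397.

\bibitem{Halmos}
P. R. Halmos, \emph{Irreducible operators}, Michigan Math. J. \textbf{15} (1968), 215--223.

\bibitem{Hsin}
C.-I. Hsin, \emph{Finite matrices similar to irreducible ones}, Taiwanese J. Math. \textbf{4} (2000), 457--477.

\bibitem{KR}
R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the Theory of Operator Algebras, Vol. II}, Academic Press, Orlando, 1986.

\bibitem{MSYY}
M. Ma, R. Shi, J. Yang, and S. Yang, \emph{Strongly reducible operators in factors}, arXiv preprint, November 2026.

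\bibitem{OpenAI}
OpenAI, \emph{Relative generation and the generator problem for finite factors}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pedersen}
G. K. Pedersen, \emph{$C^*$-Algebras and Their Automorphism Groups}, Academic Press, London, 1979.

\bibitem{Wogen}
W. Wogen, \emph{On generators for von Neumann algebras}, Bull. Amer. Math. Soc. \textbf{75} (1969), 95--99.

\end{thebibliography}

\end{document}
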